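# Completeness of the Extended Q-system for Periodic $\mathfrak{so}_{2r}$ Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the completeness and faithfulness conjecture of Ekhammar and Volin. For every cyclic chain of fundamental Yangian modules, the periodic Bethe algebra is maximal commutative, and its eigenlines correspond bijectively to polynomial solutions of the extended Q-system. For every irreducible chain, the Bethe algebra is isomorphic to the coordinate ring of these solutions. Two $\mathfrak{so}_8$ examples show that this isomorphism can fail for reducible chains, and that the Wronskian Bethe equations alone can have unphysical solutions.

## I. Introduction

A Bethe Ansatz is fully justified when the ring defined by its equations is the algebra of conserved charges. For rational $\mathfrak{gl}_n$ chains in the vector representation this was achieved by Mukhin, Tarasov and Varchenko [MTV], and for $\mathfrak{gl}_{m|n}$ by Chernyak, Leurent and Volin [CLV]. For Gaudin models of arbitrary type it is due to Rybnikov [Ry], building on [FFR].

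For $\mathfrak{so}_{2r}$ chains the natural equations are those of the extended Q-system [FFK, ESV]. Ekhammar and Volin [EV] derived this system from Wronskian Bethe equations for a triple $\psi_0,\psi_a,\psi_{ab}$, and proved that in general position it is determined by $r$ functions. They conjectured that the resulting ring is the Bethe algebra, and that the latter is maximal commutative, whenever the chain is a cyclic Yangian module. They also proposed a weaker version, in which all Q-functions are required to be polynomial.

Related results in general type include polynomiality of Baxter operators for twisted trigonometric chains [FH], and the correspondence between non-degenerate Bethe roots and Miura opers [FKSZ]. To our knowledge, completeness for periodic $\mathfrak{so}_{2r}$ chains was open even for generic inhomogeneities.

We prove maximal commutativity and the bijection between solutions and eigenlines without any genericity assumption. We prove the weaker version of the conjecture for all irreducible chains, including all homogeneous ones, and we show that both versions are false as stated. For every cyclic chain we identify the Bethe algebra with a fibre of the *reduced* variety of solutions.

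Section II fixes the setting and states the results. Section III constructs Q-operators as formal series. Section IV proves maximal commutativity, by tensoring a critical-level module with a level-one module. Section V compares solutions with eigenvalues, by adding distant sites until the space of solutions becomes smooth and irreducible. Section VI gives the counterexamples. Two technical proofs are in the Appendix.

## II. Extended $\mathfrak{so}_{2r}$ Q-system of a rational spin chain

### A. Spin chain

Let $\mathfrak g=\mathfrak{so}_{2r}$, $r\ge4$, with the Dynkin labelling of [EV], and let $G=\mathrm{Spin}(2r)$. We write $b\sim a$ for adjacent nodes and $v_a$ for the highest vector of $L(\omega_a)$. The simple lowering operators are $f_a$, and $N_-$ is the corresponding unipotent group. The spectral parameter is scaled so that $F^\pm(u)=F(u\pm\frac12)$.

The chain is a product of fundamental Yangian modules,
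$$\mathcal H=W_{a_1}(\theta_1)\otimes\dots\otimes W_{a_L}(\theta_L),\qquad P_a=\prod_{a_\ell=a}(u-\theta_\ell),\qquad \nu=\sum_\ell\omega_{a_\ell}.$$
It is *cyclic* if its highest vector generates it. Some ordering of the sites is always cyclic [GT].

For a dominant weight $\lambda\le\nu$, let $E_\lambda\subset\mathcal H$ be the space of $\mathfrak g$-highest vectors of weight $\lambda$, and let $d_\lambda=\dim E_\lambda$. The transfer matrix $T_V(u)$ is the trace of the universal R-matrix over a finite-dimensional module $V$. The coefficients of all $T_V(u)$ generate a commutative subalgebra $\mathcal B$ of the Yangian. Its image $\mathfrak B\subset\mathrm{End}\,E_\lambda$ is the Bethe algebra.

A *formal Q-function of weight $\lambda$* is a tuple $Q_a\in u^{-(\omega_a,\lambda)}(1+u^{-1}\mathbb C[[u^{-1}]])$. It determines, and is determined by, the series
$$F_a=\frac{\prod_{b\sim a}Q_b}{Q_a^+Q_a^-}.$$
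We write $\chi_V[Q]$ for the $q$-character of $V$ evaluated at $Y_{a,c}=(Q_a^-/Q_a^+)(u+c)$. The root monomial $A_{a,c}$ then becomes $(F_a^+/F_a^-)(u+c)$. The dressing factor $\sigma$ is the formal Q-function of weight $\nu$ with $F_a=P_a$.

### B. Polynomial solutions

Put $Q_a=\sigma_aq_a$, so that $F_a=P_a\prod_{b\sim a}q_b/(q_a^+q_a^-)$. Choose $p_a\in\{0,\frac12\}$, different at adjacent nodes, with $p_1=\frac12$. Consider the Miura form of the fused flag (cf. [ESV, FKSZ, FL]):
$$\boxed{\;n(u+1)=n(u)\Lambda(u),\qquad \Lambda(u)=\prod_{p_a=0}e^{F_a(u)f_a}\prod_{p_a=1/2}e^{F_a(u+\frac12)f_a}\;}\tag{1}$$
The Q-vectors are $\mathbf q_a(u)=q_a(u)\,n(u+\frac12-p_a)\,v_a$. By (1) they satisfy
$$\mathbf q_a^-\wedge\mathbf q_a^+=P_a\,\pi_a\Big(\bigotimes_{b\sim a}\mathbf q_b\Big),\tag{2}$$
where $\pi_a$ is the $G$-map sending $\bigotimes v_b$ to $v_a\wedge f_av_a$.

Let $R$ be a commutative $\mathbb C$-algebra, and let $q_a,P_a\in R[u]$ with $q_a$ monic. We call $(q,P)$ a *solution* if (1) holds for some $n\in N_-(R((u^{-1})))$ for which all $\mathbf q_a$ are polynomial.

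Equation (1) is solved root by root in order of height. Each step has one obstruction, a coefficient of $u^{-1}$, and one integration constant. Hence being a solution is a closed condition on $(q,P)$, and $n$ is unique up to left multiplication by $N_-(R)$.

Let $X$ be the scheme of solutions $(q,\theta)$ with $\deg q_a=M_a=(\omega_a,\nu-\lambda)$. Let $\mathcal W$ be the coordinate ring of its fibre over $\theta\in\mathbb C^L$.

The vectors $\sigma_a\mathbf q_a$ form the extended Q-system with top components $Q_a$ [ESV]. This system is unique up to $N_-$ by [EV, Theorem 3], whose proof works over $R$ because it only divides by series with invertible leading coefficient. So $\mathcal W$ is the algebra of the weaker conjecture of [EV]. It is a quotient of the algebra $\mathcal W^{\rm tr}$ of their main conjecture, which is defined by the Wronskian Bethe equations and kinematic constraints for the triple.

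A complex solution is *primitive* if no vector $\mathbf q_a(u)$ vanishes at any $u\in\mathbb C$. Write $m\preceq P$ if
$$P_a=m_a\,g_a^+g_a^-\big/\prod_{b\sim a}g_b$$
for monic polynomials $m_a,g_a$. Looking at the extreme roots of the $g_a$ shows that if $m\preceq P$ and $m\ne P$, then two of the $\theta_\ell$ differ by a non-zero element of $\frac12\mathbb Z$.

Whenever (1) has a rational solution $n$, clearing denominators in the vectors $nv_a$ gives a primitive solution $(q',P')$ with the same $F$. Here $P'$ is polynomial by (2), since $\pi_a(\bigotimes\mathbf q'_b)$ has no zeros. We call $(q',P')$ the *primitive reduction*. If $n$ comes from a solution $(q,P)$, then $P'\preceq P$.

### C. Results

**Theorem 1.** *Let $\mathcal H$ be cyclic.*

*(a) The dual space $E_\lambda^*$ is a free $\mathfrak B$-module of rank one. Hence $\mathfrak B$ is maximal commutative, $\dim\mathfrak B=d_\lambda$, and every joint eigenspace is a line.*

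*(b) There is a surjection $\mathcal W\to\mathfrak B$ with $\chi_V[\sigma q]\mapsto T_V(u)$, and its kernel is nilpotent. Hence solutions are in bijection with eigenlines in $E_\lambda$.*

*(c) This surjection is an isomorphism on the local ring of every primitive solution. If $\mathcal H$ is irreducible, then $\mathcal W\simeq\mathfrak B$, and the number of solutions counted with multiplicity is $d_\lambda$.*

*(d) The reduced scheme $X_{\rm red}$ is finite and flat of degree $d_\lambda$ over $\mathbb C^L$. Its scheme-theoretic fibre over $\theta$ is $\mathrm{Spec}\,\mathfrak B$.*

**Theorem 2.** *Let $r=4$.*

*(a) For $P_1=P_3=P_4=u$, $P_2=u^2-\frac{25}4$ and $\lambda=0$, one has $\dim\mathcal W^{\rm tr}\ge\dim\mathcal W>d_\lambda$.*

*(b) There is an irreducible chain with $P_1=P_2=P_3=1$ for which $\mathcal W^{\rm tr}$ has a complex point that is not a point of $\mathcal W$.*

## III. T-functions and Q-operators

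We use the following known facts.

**(F1)** For the loop filtration, the associated graded algebra of the Yangian is $U(\mathfrak g[t])$, and $\mathrm{gr}\,\mathcal B$ is the universal Gaudin algebra $\mathcal A$ [IR, Theorem A]. The algebra $\mathcal A$ is the image in $U(\mathfrak g[t])$ of the critical-level centre for $\mathfrak g((t^{-1}))$. It is the ring of functions on opers with a regular singularity at $\infty$. Its degree-zero part $Z(U\mathfrak g)$ records the residue, and its projection to $U(\mathfrak h[t])$ is the Miura transformation [Fr].

**(F2)** The projection of $T_V(u)$ to the Cartan subalgebra of the Yangian is the $q$-character of $V$. In particular $T_V(u)$ acts on the highest vector of $\mathcal H$ by $\chi_V[\sigma]$. On a product of two irreducible modules, the R-matrix divided by its eigenvalue on the highest vector is rational and tends to $1$ at infinity [FR, Kn, GTW].

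Thus the normalised transfer matrices $t_a(u)=T_{W_a}(u)\,\sigma_a^+/\sigma_a^-$ are rational in $u$ and $\theta$.

Let $S_\lambda$ be the polynomial ring on the coefficients of a formal Q-function of weight $\lambda$.

**Lemma 3.** *Let $\lambda$ be dominant. The map $\mathcal B\to S_\lambda$, $T_V\mapsto\chi_V[Q]$, is surjective. Its kernel is generated by the annihilator $I_\lambda\subset Z(U\mathfrak g)$ of $L(\lambda)$.*

*Proof.* The map exists by (F2). It respects filtrations if the $k$-th coefficient of $Q_a$ is given degree $k$. By (F1), it suffices to show that the Miura transformation $\mathcal A/(I_\lambda)\to\mathrm{gr}\,S_\lambda$ is an isomorphism.

Inverting this transformation means extending a given Borel reduction at the singular point to a horizontal one. At order $k\ge1$ this is a linear system with eigenvalues $k+(\lambda+\rho,\alpha)$, $\alpha>0$. The sign can be read off from $\mathfrak{sl}_2$, where the $k$-th Casimir mode projects to $(k+\lambda+1)\,ht^k$ plus products of lower modes. None of these eigenvalues vanishes. ∎

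So $S_\lambda$ acts on $E_\lambda$ with image $\mathfrak B$. This defines commuting operator series $q_a=Q_a/\sigma_a$ whose coefficients are polynomial in $\theta$. The lemma also shows that a formal Q-function of dominant weight, together with that weight, is determined by the series $\chi_{W_a}[Q]$.

**Lemma 4.** *For generic $\theta$, the algebra $\mathfrak B$ has simple spectrum.*

*Proof.* An element of $\mathcal B$ of filtration degree $j$ acts by a polynomial in $\theta$ of degree at most $j$. The part of degree $j$ is the action of its symbol on the product of the $\mathfrak g$-modules $W_{a_\ell}$, evaluated at $\theta_\ell$. By (F1), these leading parts span the Gaudin algebra.

That algebra contains the Casimir operators of the sites, which separate the $\mathfrak g$-components of each $W_a$. On the highest vectors of each product of components, its spectrum is generically simple [Ry, Main Corollary]. Now rescale $\theta$ by a large factor. ∎

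**Lemma 5.** *The irreducible module with Drinfeld polynomials $m$ is a composition factor of $\mathcal H$ if and only if $m\preceq P$.*

This follows from Nakajima's work, as explained in the Appendix.

## IV. Completeness

Let $\mathbb L$ be the level-one integrable module whose weights lie in the class of $\nu$ modulo the root lattice. We regard it as a $\mathfrak g[t]$-module on which $t$ lowers the degree. Let $\mathbb L^\vee$ be its graded dual, a level-one module for $\mathfrak g((t^{-1}))$.

**Lemma 6.** *The graded dual of $\mathrm{Hom}_{\mathfrak g}(L(\lambda),\mathbb L)$ is a cyclic $\mathcal A$-module.*

The argument is a critical-level variant of the coset construction, for which see [ACL].

*Proof.* Let $\mathbb V_\lambda=U(\mathfrak g[t])\otimes_{U\mathfrak g}L(\lambda)$ be the critical-level Weyl module for $\mathfrak g((t^{-1}))$, and let $Z_\lambda$ be its endomorphism algebra. Frenkel and Gaitsgory [FG] proved that the centre surjects onto $Z_\lambda$, that $\mathbb V_\lambda$ is free over $Z_\lambda$, and that $Z_\lambda$ has Hilbert series
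$$h_\lambda(z)=\frac{\prod_{\alpha>0}(1-z^{(\lambda+\rho,\alpha)})}{\prod_{k\ge1}(1-z^k)^r}.$$

Put $\mathbb X=\mathbb V_\lambda\otimes\mathbb L^\vee$. Its space of $\mathfrak g[t]$-coinvariants is $(L(\lambda)\otimes\mathbb L^\vee)_{\mathfrak g}$, which is the space in the lemma. A central element acts on $L(\lambda)\subset\mathbb V_\lambda$ through its image in $\mathcal A$. So the action of $Z_\lambda$ on coinvariants is the transposed action of $\mathcal A$.

The module $\mathbb X$ has level $1-h^\vee$, which is not critical. It therefore carries the Sugawara operator
$$L_0=\tfrac12\sum_i x_ix_i+\sum_{k>0}\sum_i(x_it^k)(x_it^{-k}),\qquad [L_0,xt^k]=k\,xt^k,$$
where $x_i$ is an orthonormal basis of $\mathfrak g$. This operator commutes with $Z_\lambda$ and preserves the finite-dimensional graded pieces of $\mathbb X$.

On $\mathbb X/t\mathfrak g[t]\mathbb X$ it acts as half the Casimir operator. Its eigenvalues there are non-negative, and it vanishes exactly on the $\mathfrak g$-invariants. By induction on the degree, its eigenvalues are non-negative on $\mathbb X$ and at least $1$ on $t\mathfrak g[t]\mathbb X$. Hence the generalised kernel of $L_0$ maps isomorphically onto the coinvariants.

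The coinvariants are thus a graded direct summand of the free $Z_\lambda$-module $\mathbb X$, so they are free. By the lattice character formula for $\mathbb L$ and the Weyl denominator formula, their Hilbert series is, up to a shift,
$$\frac{\sum_w(-1)^wz^{|w(\lambda+\rho)-\rho|^2/2}}{\prod_k(1-z^k)^r}=z^{|\lambda|^2/2}\,h_\lambda(z).$$
So the rank is one. ∎

*Proof of Theorem 1(a).* Filter $\mathcal H$ by applying the loop filtration to its highest vector. Then $\mathrm{gr}\,\mathcal H$ is a quotient of the local Weyl module of $\mathfrak g[t]$ with highest weight $\nu$. By [FoL], that module has dimension $\dim\mathcal H$ and is a Demazure submodule of $\mathbb L$. Hence $\mathrm{gr}\,\mathcal H\subset\mathbb L$.

It follows that $(\mathrm{gr}\,E_\lambda)^*$ is a quotient of the cyclic module of Lemma 6. Since $\mathrm{gr}\,\mathcal B=\mathcal A$, a lift of its generator generates $E_\lambda^*$ over $\mathfrak B$. A faithful cyclic module over a commutative algebra is the regular module, and the remaining assertions follow. ∎

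The Demazure modules are nested according to the dominance order. So $d_\lambda>0$ for every dominant $\lambda\le\nu$.

## V. Faithfulness

Cyclicity is not assumed in this section until the final step.

### A. From eigenvalues to solutions

**Proposition 7.** *For all $\theta$, the operator series $q_a$ are polynomials, and $(q,P)$ is a solution over $\mathfrak B$.*

*Proof.* The assertion is a set of polynomial identities in $\theta$. By Lemma 4, it suffices to prove it for each joint eigenvalue $Q$ when no two $\theta_\ell$ differ by an element of $\frac12\mathbb Z$.

Put $\kappa=\frac{r-1}2$ and $\delta_a=\frac{r-1-a}2$. The definition of $\sigma$ gives the telescoping identity
$$\Pi_P(u):=P_{r-1}(u)P_r(u)\prod_{a\le r-2}P_a(u+\delta_a)P_a(u-\delta_a)=\frac1{\sigma_1(u+\kappa)\,\sigma_1(u-\kappa)}.\tag{3}$$
In Steps 1–3 all sites are spinors.

*Step 1: a bilinear identity.* The difference operator is surjective on $K=\mathbb C((u^{-1}))[\log u]$, so (1) has a solution in $N_-(K)$. For an integer $s\ge0$, put $x=u-\frac s2$ and $y=u+\frac s2+r-1$. Let $W_{1,s}\simeq L(s\omega_1)$ be the Kirillov–Reshetikhin module. With a suitable normalisation of the invariant form,
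$$\sigma_1(x)\sigma_1(y)\,\langle\mathbf q_1(x),\mathbf q_1(y)\rangle=\chi_{W_{1,s}}[Q].\tag{4}$$

This is the bilinear formula of [FFK, ESV]. To check it, expand $\langle v_1,\Lambda(x)\cdots\Lambda(y-1)v_1\rangle$. Each term selects the operators
$$f_1,\dots,f_{r-2},\{f_{r-1},f_r\},f_{r-2},\dots,f_1$$
from right to left. The term with the largest arguments telescopes as in (3). After multiplication by $Q_1(x)Q_1(y)$ it gives the highest monomial $Q_1(u-\frac s2)/Q_1(u+\frac s2)$.

The other terms lower the arguments by integers in $[0,s]$ that weakly increase along the list, with no condition between $f_{r-1}$ and $f_r$. Each unit of lowering contributes a factor $A^{-1}$. This is the one-row tableau formula for the $q$-character [KS, Na2].

The normalised R-matrix between $W_{1,s}$ and a spinor site is
$$\frac{u-\theta+\kappa+\Omega}{u-\theta+\kappa+s/2},$$
where $\Omega$ is the Casimir tensor [Re]. Together with (F2), (3) and (4), this shows that $\langle\mathbf q_1(x),\mathbf q_1(y)\rangle$ is the eigenvalue of
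$$\mathrm{tr}_{L(s\omega_1)}\prod_\ell(u-\theta_\ell+\kappa+\Omega_\ell).$$
The trace of a fixed element of $U\mathfrak g$ on $L(s\omega_1)$ is polynomial in $s$. So this eigenvalue is a polynomial $\tau(x,y)$.

We obtain $\langle\mathbf q_1(x),\mathbf q_1(x+j)\rangle=\tau(x,x+j)$ for all integers $j\ge r-1$. Each coefficient is polynomial in $j$, so we may differentiate in $j$. The Wronskian criterion for linear independence then gives
$$\langle\mathbf q_1(x),\mathbf q_1(y)\rangle=\tau(x,y)\quad\text{in }K\otimes K.\tag{5}$$

*Step 2: rationality.* Let $U\subset\mathbb C^{2r}$ be the span of the coefficients of $\mathbf q_1$. By (5), $\langle\xi,\mathbf q_1\rangle$ is a polynomial for every $\xi\in U$.

Write $\lambda+\rho=(l_1,\dots,l_r)$. The component of $\mathbf q_1$ of weight $\pm\varepsilon_i$ is built from iterated sums of series $u^{(\lambda,\alpha_a)}(1+\dots)$. Its leading term is therefore a non-zero multiple of $u^{M_1+l_1\mp l_i}$. These exponents are distinct, except for $\pm\varepsilon_r$ when $l_r=0$.

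So a non-trivial relation $\langle\xi,\mathbf q_1\rangle=0$ must involve both components $\pm\varepsilon_r$. Otherwise it can involve only $\varepsilon_1,\dots,\varepsilon_{r-1}$. Such a $\xi$ is not isotropic. Hence $U\cap U^\perp=0$, and $\mathbf q_1$ is polynomial.

By (1), the vectors $\mathbf q_1(u),\mathbf q_1(u-1),\mathbf q_1(u+1),\mathbf q_1(u-2),\dots$ successively span the isotropic flag of $n(u)$, up to dimension $r-1$. This flag determines $n(u)$, so $n$ is rational. Let $(q',P')$ be its primitive reduction, so that $Q=\sigma'q'$.

*Step 3: $P'=P$.* The vector $\mathbf q_1=(\sigma_1'/\sigma_1)\mathbf q_1'$ is polynomial, and $\mathbf q_1'$ has no zeros. So $g_1=\sigma_1'/\sigma_1$ is a polynomial. By (3),
$$\Pi_P(u)=g_1(u+\kappa)\,g_1(u-\kappa)\,\Pi_{P'}(u).\tag{6}$$
Our assumption on $\theta$ forces $g_1=1$, $P'_a=1$ for $a\le r-2$, and $P'_{r-1}P'_r=P_{r-1}P_r$. Hence $\sigma_a'=\sigma_a$ for $a\le r-2$, and $\varrho=\sigma_r/\sigma_r'$ satisfies $\varrho^+\varrho^-=P_r'/P_r$.

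The series $\chi_{W_r}[Q]\,\sigma_r^+/\sigma_r^-$ is rational by (F2). The same expression with $\sigma'$ is rational because $q'$ and $F$ are. Therefore $\varrho^+/\varrho^-$ is rational, and so is $\varrho^2$.

If $\varrho^2$ were not constant, the divisor of $(\varrho^+\varrho^-)^2$ would contain two points differing by a positive integer. But this divisor is supported on the $\theta_\ell$. Thus $P'=P$. This proves the proposition for spinor chains, for all $\theta$.

*Step 4: arbitrary sites.* For $a\le r-2$, the module $W_a(\theta)$ is a composition factor of a pair of spinor sites at $\theta\pm\delta_a$. The chirality of the first site can be chosen freely [CP]. So $Q$ is an eigenvalue of every spinor chain $\tilde P$ obtained by such replacements. Its primitive reduction, which depends only on $Q$, satisfies $P'\preceq\tilde P$ for every choice.

We have $\Pi_{\tilde P}=\Pi_P$, and no two roots of this polynomial differ by $2\kappa$. So (6) gives $\Pi_{P'}=\Pi_P$. In each class $\theta_\ell+\frac12\mathbb Z$, the data $P'$ therefore either agree with $P$, or consist of spinor sites at the positions occupied by $\tilde P$.

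In the second case $P'\preceq\tilde P$ forces $P'=\tilde P$ in that class. Indeed, two sums of equally many spinor fundamental weights never differ by a non-zero sum of simple roots. For $a_\ell\le r-2$ this cannot hold for both choices of chirality, and for a spinor site it says $P'=P$. Hence $P'=P$ and $q=q'$. ∎

### B. Freeing the Drinfeld polynomials

Fix the degrees $M_a$ and an integer $D$. Let $\mathcal Y$ be the scheme of primitive solutions $(q,P)$ in which each $P_a$ is an arbitrary non-zero polynomial of degree at most $D$. Rescaling the $P_a$ conjugates (1) by a torus element, so it preserves solutions.

**Lemma 8.** *If $D$ is large in terms of $r$ and the $M_a$, then $\mathcal Y$ is empty, or smooth and irreducible of dimension $r(D+1)$.*

The proof is in the Appendix. We also take $D\ge\deg P_a$ for the original chain.

**Corollary 9.** *For generic $P$ with all degrees equal to $D$, every point of $\mathcal Y$ over $P$ is a joint eigenvalue of the Q-operators of the corresponding chain.*

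*Proof.* This chain has highest weight $D\rho$. The relevant weight is $\lambda+\nu'$, where $\nu'=D\rho-\nu$. It is dominant, so it occurs in the chain.

By Proposition 7, the eigenvalues give solutions over every $P$. For generic $P$ these are primitive, since $m\preceq P$ implies $m=P$. They form a constructible subset of $\mathcal Y$ of dimension $r(D+1)$. By Lemma 8 its complement has smaller dimension, so it misses the generic fibre. ∎

### C. From solutions to eigenvalues

**Proposition 10.** *Let $x=(q,P)$ be a primitive solution for the original chain. Then $q$ is a joint eigenvalue on $E_\lambda$. The local ring $\mathcal W_x$ and the generalised eigenspace $E_\lambda[x]$ satisfy $\dim\mathcal W_x\le\dim E_\lambda[x]$.*

*Proof.* Regard $x$ as a point of $\mathcal Y$. Let generic polynomials $P^{(i)}$ of degree $D$ tend to $P$. Then $L$ of their roots tend to the $\theta_\ell$, and the others tend to infinity.

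As a $\mathfrak g$-module, the corresponding chain is a fixed space $\mathcal H\otimes\mathcal H'$, where $\mathcal H'$ has highest weight $\nu'$. By (F2), for generic $u$ its operators $t_a(u)$ converge to $t_a(u)\otimes1$. They act on the space of highest vectors of weight $\lambda+\nu'$, which is
$$\bigoplus_\mu E_\mu\otimes\mathrm{Hom}_{\mathfrak g}\big(L(\lambda+\nu'),\,L(\mu)\otimes\mathcal H'\big).\tag{7}$$
For $\mu=\lambda$ the second factor is one-dimensional.

The value of $t_a$ at a solution is $q_a^-/q_a^+$ times a polynomial in shifts of the ratios $F_b^-/F_b^+$. For generic $u$ it is therefore continuous at $x\in\mathcal Y$.

By Lemma 8 and Corollary 9, the point $x$ is a limit of eigenvalues of such chains. Taking a limit of eigenlines shows that the values $t_a(u)$ at $x$ form a joint eigenvalue on (7). By Lemma 3 this eigenvalue occurs only for $\mu=\lambda$, and its generalised eigenspace is $E_\lambda[x]$.

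In particular, the fibre of $\mathcal Y$ over $P$ is finite. The map $(q,P)\mapsto P$ is between smooth varieties of equal dimension. Near $x$ it is thus a finite branched covering of degree $\ell=\dim\mathcal W_x$.

So over $P^{(i)}$ there are $\ell$ distinct solutions tending to $x$. Their eigenvectors span an invariant subspace of dimension $\ell$. Any limit of these subspaces lies in $E_\lambda[x]$. ∎

*Proof of Theorem 1(b)–(d).* The surjection $\mathcal W\to\mathfrak B$ is given by Lemma 3 and Proposition 7.

Take any complex solution, with primitive reduction $(q',m)$. By Proposition 10, its formal Q-function is an eigenvalue of the chain with Drinfeld polynomials $m$. It is therefore an eigenvalue of some composition factor of that chain. By Lemma 5 and transitivity of $\preceq$, this factor also occurs in $\mathcal H$. So $\mathcal W$ and $\mathfrak B$ have the same complex points, which proves (b).

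At a primitive solution, part (a) and Proposition 10 give
$$\dim\mathfrak B_x=\dim E_\lambda[x]\ge\dim\mathcal W_x,$$
so $\mathcal W_x\simeq\mathfrak B_x$. If $\mathcal H$ is irreducible, Lemma 5 shows that all solutions are primitive. This proves (c).

A generator of $E_\lambda^*$ at $\theta$ remains a generator on an affine neighbourhood $O$ of $\theta$. So the algebra generated by the Q-operators over $\mathbb C[O]$ is free of rank $d_\lambda$, and its fibres are the Bethe algebras. It is reduced, because it is torsion-free and generically reduced by Lemma 4.

This algebra is a quotient of the coordinate ring of $X|_O$, with the same complex points by the argument for (b). It is therefore the coordinate ring of $X_{\rm red}|_O$. Every $\theta$ has a cyclic ordering, and $X$ does not depend on the ordering. This proves (d). ∎

## VI. Explicit counterexamples

In this section $r=4$, so $p_2=0$ and $p_b=\frac12$ for $b=1,3,4$.

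### A. An extra nilpotent

*Proof of Theorem 2(a).* We exhibit a relation that holds in $\mathfrak B$ but not in $\mathcal W$. It involves a derivative, like the semi-infinite Plücker relations of [FM].

The vector $\mathbf q_2$ lies in the adjoint representation, and $v_2$ is the highest root vector. A direct computation gives
$$[\mathbf q_2,\partial_u\mathbf q_2]=\gamma\,\mathbf q_2,\qquad \gamma(u)=\mathrm{const}\cdot q_2(u)\,\big(n^{-1}\partial_un\big)_{\rm low}(u+\tfrac12).\tag{8}$$
Here "low" denotes the coefficient of the lowest root vector, and the constant is non-zero.

At a primitive solution $\gamma$ is a polynomial, because $\mathbf q_2$ has no zeros. Primitive solutions are dense in $X_{\rm red}$ by Theorem 1(d). So, for a cyclic ordering, $\gamma$ is a polynomial over $\mathfrak B$.

Over $\mathbb C[\zeta]/(\zeta^2)$, take
$$q_2=u(u^2-1)^2(u^2-4)\Big(1+\frac{150\zeta}{u+1}-\frac{150\zeta}{u-1}\Big),$$
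$$q_b=(u^2-\tfrac14)(u^2-\tfrac94)\Big(1+\frac{29\zeta}{u+\frac32}+\frac{93\zeta}{u+\frac12}-\frac{93\zeta}{u-\frac12}-\frac{29\zeta}{u-\frac32}\Big).$$
With the given $P$ we find $F_2=1+\zeta\sum_c\frac{\alpha_c}{u-c}$ and $F_b=1+\zeta\sum_c\frac{\beta_c}{u-c}$. The non-zero residues are
$$\alpha_{\pm3/2}=\pm63,\qquad\alpha_{\pm1/2}=\mp129,\qquad\beta_{\pm2}=\pm29,\qquad\beta_{\pm1}=\mp28.$$

Let $n_0$ be a polynomial solution of (1) with all $F_a=1$, and put $f=f_1+f_3+f_4$. Then $n=n_0\big(1+\zeta\sum_c\frac{\eta_c}{u-c}\big)$ solves (1) provided
$$\eta_{c+1}=e^{-\mathrm{ad}f}\big(e^{-\mathrm{ad}f_2}\eta_c+\alpha_cf_2\big)+\beta_{c+1/2}\,f.\tag{9}$$

Put $x_j=(\mathrm{ad}f)^jf_2/j!$ for $j=0,\dots,3$, and let $x_4=[f_2,x_3]$, the lowest root vector. The only other non-zero bracket of $f_2$ with these elements is $[f_2,f]=-x_1$. Recursion (9) is solved by the following table, with all other $\eta_c$ equal to zero.

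| | $f$ | $x_0$ | $x_1$ | $x_2$ | $x_3$ | $x_4$ |
|---|---|---|---|---|---|---|
| $\eta_{-3/2}$ | −29 | 0 | 0 | 0 | 0 | 0 |
| $\eta_{-1/2}$ | −1 | −63 | 34 | −5 | −24 | 0 |
| $\eta_{1/2}$ | −1 | 66 | −33 | −5 | 24 | 24 |
| $\eta_{3/2}$ | −29 | −63 | 29 | 0 | 0 | 0 |

The poles of $n$ are simple. They lie at zeros of $q_b(u)$ and of $q_2(u-\frac12)$ modulo $\zeta$. So all $\mathbf q_a$ are polynomial, and we have a homomorphism $\mathcal W\to\mathbb C[\zeta]/(\zeta^2)$.

The entry $24$ in the last column gives $(n^{-1}\partial_un)_{\rm low}$ a double pole at $\frac12$. But $q_2$ has only a simple zero at $0$. Thus $\gamma$ has a pole, and the homomorphism does not factor through $\mathfrak B$. Hence $\dim\mathcal W>\dim\mathfrak B=d_0$. ∎

### B. An extra solution of the Wronskian Bethe equations

*Proof of Theorem 2(b).* Start from the solution $q_a=1$ for $P=(u^2-\frac94,1,1,1)$. Choose $k\in G$ carrying $\mathbf q_4(0)$ to the lowest weight line, and put
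$$g=(u^2-1,\;u^2-\tfrac14,\;u,\;u).$$
The rational vectors $k\mathbf q_a/g_a$ satisfy the extended Q-system with all $P_a=1$.

The isotropic planes $\mathbf q_2(\pm\frac12)$ lie in the isotropic four-plane $\mathbf q_4(0)$. They contain the lines $\mathbf q_1(\pm1)$, and $\mathbf q_3(0)$ is incident to $\mathbf q_4(0)$. So $k$ sends each of these vectors to the lowest $\mathfrak{gl}_4$-component of its representation.

All other components of $k\mathbf q_a/g_a$ are therefore polynomial. These include $\psi_0,\psi_a,\psi_{ab}$ and the functions $v^a,v^{ab}$ of the kinematic constraints. However, some $\psi_{abc}$ has a pole at $0$.

The function $\psi_0$ is non-zero. It is proportional to $\langle\mathbf q_4(0),\mathbf q_4(u)\rangle/u$. In this pairing the lowest component of $\mathbf q_4(u)$ has strictly the largest degree and a non-zero coefficient.

Let $W$ denote the discrete Wronskian. For a polynomial $S$, make the replacements
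$$P_4\to1+\psi_0^+\psi_0^-S,\qquad\psi_{ab}\to\psi_{ab}+\psi_0h_{ab},\qquad h_{ab}^+-h_{ab}^-=S\,W(\psi_a,\psi_b),$$
with polynomial $h_{ab}$. The equation $W(\psi_{ab},\psi_0)=P_4W(\psi_a,\psi_b)$ is preserved. The determinant equation $W(\psi_1,\dots,\psi_4)\propto\psi_0^+\psi_0^-$ and the kinematic constraints involve neither $P_4$ nor $\psi_{ab}$. The function $\psi_{abc}=(\psi_a\psi_{bc}+\text{cyclic})/\psi_0$ changes by a polynomial, so it keeps its pole.

Use $\mathfrak{gl}_4$ to make the degrees of the $\psi_a$ strictly decreasing. The degrees are then those prescribed in [EV] for
$$(\lambda+\rho)_a=\deg\psi_a-\deg\psi_0+\tfrac12\deg P_4.$$
This $\lambda$ is dominant when $\deg S$ is large. For very general $S$, no two roots of $P_4$ differ by a non-zero element of $\frac12\mathbb Z$. The chain is then irreducible by Lemma 5. ∎

## VII. Conclusions

Polynomial solutions of the extended Q-system give exactly the spectrum of a periodic $\mathfrak{so}_{2r}$ chain, for all inhomogeneities. The Wronskian Bethe equations of [EV] find all these solutions, but polynomiality of the remaining components has to be checked.

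Multiplicities are correct for irreducible chains. For reducible chains they become correct once the family of solutions is given its reduced structure. A comparable failure of Plücker-type equations to define reduced schemes was found for affine Schubert varieties in [BHY].

We have not determined generators of the nilradical of $X$. Nor have we decided whether $\mathcal W^{\rm tr}=\mathcal W$ for generic or for homogeneous chains. Section IV applies unchanged to all simply-laced Lie algebras, whereas our proof of Proposition 7 is specific to $\mathfrak{so}_{2r}$.

## Appendix: Technical details

**Proof of Lemma 5.** We use the following results of [Na1, §§13–14], in their Yangian form [Va]. The monomials in the $q$-character of $\mathcal H$ are those $P\cdot A^{-\mathbf v}$, $\mathbf v\ge0$, whose graded quiver variety $\mathfrak M(\mathbf v)$ is non-empty. Each dominant one is the highest monomial of a composition factor. It remains to show that $\mathfrak M(\mathbf v)\ne\emptyset$ whenever $m=P\cdot A^{-\mathbf v}$ is dominant and $\mathbf v\ge0$.

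Take a maximal $\mathbf v'\le\mathbf v$ with $\mathfrak M(\mathbf v')\neq\emptyset$, and suppose $\mathbf v'\ne\mathbf v$. Choose $(a,c)$ in the support of $\mathbf v-\mathbf v'$ with $\mathrm{Re}\,c$ minimal. Then $Y_{a,c-1/2}$ has a positive exponent in $P\cdot A^{-\mathbf v'}=m\cdot A^{\mathbf v-\mathbf v'}$.

At a point of $\mathfrak M(\mathbf v')$, this exponent is the dimension of the middle term minus those of the outer terms in the complex
$$\mathsf V_{a,c}\to\mathsf W_{a,c-1/2}\oplus\bigoplus_{b\sim a}\mathsf V_{b,c-1/2}\to\mathsf V_{a,c-1}.$$
So the middle cohomology is non-zero. Enlarging $\mathsf V_{a,c}$ by a representative of a non-zero class preserves the moment map equations and stability. This contradicts maximality. ∎

**Proof of Lemma 8.** Put $M=\sum_a M_a$.

*Locality.* Let $R$ be a local Artinian $\mathbb C$-algebra. Call $c\in\mathbb C$ *singular* if some $q_a(c+p_a-\frac12)$ is not a unit. A *window* is a sequence $c,c+1,\dots,c+w$, with $w\ge2$, whose interior points are singular and whose ends are not. Necessarily $w\le M+1$.

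For a window, write $\Lambda(c+t)\cdots\Lambda(c+w-1+t)$ as a product of $rw$ factors $\exp(F_{a_j}(k_j+t)f_{a_j})$. Let $n_j(t)$ be the product of the first $j$ factors. We claim that $(q,P)$ is a solution if and only if
$$q_{a_j}(k_j+\tfrac12+t)\,n_j(t)\,v_{a_j}\ \text{ is regular at }t=0\tag{10}$$
for all windows and all $j$.

For a solution, $n$ is regular at non-singular points, so (10) holds. Conversely, (10) implies that $n_{rw}$ is regular. Working root by root, choose a rational $\tilde n$ with poles only at singular points, such that $\tilde n(c+i+t)\in N_-(R[[t]])\,n_{ri}(t)$ in each window.

Then $z(u)=\tilde n(u)\Lambda(u)\tilde n(u+1)^{-1}$ has no poles. So $\hat n(u+1)=\hat n(u)z(u)$ has a polynomial solution, and $n=\hat n\tilde n$ proves the claim.

The entries of $n_j$ in the fundamental representations are polynomials in the $F$'s, of degree at most some $e=e(r)$. Hence (10) depends only on the series $P_{a_j}(k_j+t)$ modulo $\Delta_q(k_j+t)$, where
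$$\Delta_q(u)=\prod_a\prod_{|i|\le2M+4}q_a(u+\tfrac i2)^e.$$
We take $D\ge\deg\Delta_q$.

*Smoothness.* Let $R'\to R$ be a surjection of local Artinian algebras, and take an $R$-point of $\mathcal Y$. By primitivity the vectors (10) are unimodular. So in each window the flags of the $n_j$ extend over $R[[t]]$.

The flags of $n_{j-1}$ and $n_j$ differ only in their $a_j$-th Plücker line. They therefore form an $R[[t]]$-point of a Bott–Samelson variety. This variety is smooth, so the point lifts to $R'[[t]]$.

Apply Weierstrass preparation to the top coordinate of the $j$-th lifted line. This lifts the local factor of $q_{a_j}$ at $k_j+\frac12$. Each root of $q_a$ appears in exactly one such step, so we obtain monic lifts $q_a'$. Normalise the lifted vectors to have top coordinates $q'_{a_j}(k_j+\frac12+t)$.

Over $R'((t))$ the lifted flags lie in the big cell, and consecutive ones differ by a factor $\exp(F'_jf_{a_j})$. By (2) and unimodularity, the corresponding series $P'_j$ lie in $R'[[t]]$. They lift $P_{a_j}(k_j+t)$.

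The pairs $(a_j,k_j)$ are all distinct. By the Chinese remainder theorem, $P$ has a lift $P'$ of degree at most $D$ that agrees with every $P'_j$ modulo $\Delta_{q'}$. By (10), $(q',P')$ is a solution. Thus $\mathcal Y$ is smooth.

*Non-degenerate solutions.* Call $q$ *non-degenerate* if the roots of $\prod_a q_a$ are simple and no two differ by $\frac12$, $1$ or $\frac32$. Each window then involves a single root $\xi$ of a single $q_a$.

Only two of its factors have poles, those containing $F_a(\xi\pm\frac12+t)$. The factors between them with $b\sim a$ have $F_b=O(t)$. They stay regular under conjugation by the first singular factor. So (10) says exactly that $F_a^++F_a^-$ is regular at $\xi$, which is the nested Bethe equation.

These are $M$ independent linear conditions on $P$. The non-degenerate part of $\mathcal Y$ is therefore open in a vector bundle over the space of non-degenerate $q$. If non-empty, it is irreducible of dimension $r(D+1)$.

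*Density.* It remains to approximate any $(q,P)\in\mathcal Y$ by non-degenerate solutions. We move the reference flag, as in the reproduction procedure of [MV].

Since $P_a\ne0$, the curve $\mathbf q_a(u)$ is non-constant in projective space. So, except at finitely many $u$, the vector $\mathbf q_a(u)$ is proportional neither to its derivative nor to its shifts by $\frac12,1,\frac32$. For such a pair of vectors, or a pair belonging to different nodes, the simultaneous vanishing of top coordinates after applying $k\in G$ is a condition of codimension two on $k$. At the exceptional $u$ the vector $\mathbf q_a(u)$ is still non-zero. Hence for generic $k$ the top coordinates of the $k\mathbf q_a$ are non-degenerate.

For $k$ near $1$, factor these coordinates as $q_{a,k}\,w_{a,k}$. Here $q_{a,k}$ is monic of degree $M_a$, and $q_{a,k}\to q_a$, $w_{a,k}\to1$ as $k\to1$. Define $P_{a,k}$ by
$$P_{a,k}\equiv P_a\,\frac{\prod_{b\sim a}w_{b,k}}{w_{a,k}^+w_{a,k}^-}\pmod{\Delta_{q_k}},\qquad\deg(P_{a,k}-P_a)<\deg\Delta_{q_k}.$$

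The vectors $k\mathbf q_a$ are polynomial and form a fused flag satisfying (2). The $w_{a,k}$ are units on the windows of $q_k$. So $(q_k,P_k)$ satisfies (10), and it tends to $(q,P)$ as $k\to1$. ∎

## References

- [ACL] T. Arakawa, T. Creutzig, A. Linshaw, *W-algebras as coset vertex algebras*, Invent. Math. 218 (2019).
- [BHY] M. Besson, J. Hong, H. Yu, *Nonreduced Finkelberg–Mirković Schubert schemes*, arXiv:2611.27130.
- [CLV] D. Chernyak, S. Leurent, D. Volin, *Completeness of Wronskian Bethe equations for rational gl(m|n) spin chains*, arXiv:2004.02865.
- [CP] V. Chari, A. Pressley, *Fundamental representations of Yangians and singularities of R-matrices*, J. reine angew. Math. 417 (1991).
- [ESV] S. Ekhammar, H. Shu, D. Volin, *Extended systems of Baxter Q-functions and fused flags I*, arXiv:2008.10597.
- [EV] S. Ekhammar, D. Volin, *Bethe Algebra using Pure Spinors*, arXiv:2104.04539.
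- [FFK] G. Ferrando, R. Frassek, V. Kazakov, *QQ-system and Weyl-type transfer matrices in integrable SO(2r) spin chains*, JHEP 02 (2021) 193.
- [FFR] B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, Duke Math. J. 155 (2010).
- [FG] E. Frenkel, D. Gaitsgory, *Weyl modules and opers without monodromy*, arXiv:0706.3725.
- [FH] E. Frenkel, D. Hernandez, *Baxter's relations and spectra of quantum integrable models*, arXiv:1308.3444.
- [FKSZ] E. Frenkel, P. Koroteev, D. Sage, A. Zeitlin, *q-opers, QQ-systems, and Bethe Ansatz*, arXiv:2002.07344.
- [FL] L. Francone, B. Leclerc, *An introduction to (G,c)-bands*, arXiv:2508.19066.
- [FM] E. Feigin, I. Makedonskyi, *Semi-infinite Plücker relations and Weyl modules*, arXiv:1709.05674.
- [FoL] G. Fourier, P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, Adv. Math. 211 (2007).
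- [Fr] E. Frenkel, *Langlands Correspondence for Loop Groups*, Cambridge University Press, 2007.
- [FR] E. Frenkel, N. Reshetikhin, *The q-characters of representations of quantum affine algebras and deformations of W-algebras*, Contemp. Math. 248 (1999).
- [GT] N. Guay, Y. Tan, *Local Weyl modules and cyclicity of tensor products for Yangians*, J. Algebra 432 (2015).
- [GTW] S. Gautam, V. Toledano Laredo, C. Wendlandt, *The meromorphic R-matrix of the Yangian*, arXiv:1907.03525.
- [IR] A. Ilin, L. Rybnikov, *On classical limits of Bethe subalgebras in Yangians*, arXiv:2009.06934.
- [Kn] H. Knight, *Spectra of tensor products of finite dimensional representations of Yangians*, J. Algebra 174 (1995).
- [KS] A. Kuniba, J. Suzuki, *Analytic Bethe Ansatz for fundamental representations of Yangians*, Commun. Math. Phys. 173 (1995).
- [MTV] E. Mukhin, V. Tarasov, A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian Y(gl_N)*, Transform. Groups 19 (2014).
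- [MV] E. Mukhin, A. Varchenko, *Discrete Miura opers and solutions of the Bethe Ansatz equations*, Commun. Math. Phys. 256 (2005).
- [Na1] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).
- [Na2] H. Nakajima, *t-analogs of q-characters of Kirillov–Reshetikhin modules of quantum affine algebras*, Represent. Theory 7 (2003).
- [Re] N. Reshetikhin, *Integrable models of quantum one-dimensional magnets with O(n) and Sp(2k) symmetry*, Theor. Math. Phys. 63 (1985).
- [Ry] L. Rybnikov, *A proof of the Gaudin Bethe Ansatz conjecture*, arXiv:1608.04625.
- [Va] M. Varagnolo, *Quiver varieties and Yangians*, Lett. Math. Phys. 53 (2000).
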